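\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Tg}{\mathbb{T}_{\mathrm{gpd}}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Arr}{\mathsf{Arr}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\coe}{\mathsf{coe}}
\newcommand{\rec}{\mathsf{rec}}
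\newcommand{\Jj}{\mathsf{J}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\isContr}{\mathsf{isContr}}
\newcommand{\happly}{\mathsf{happly}}
\newcommand{\tm}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{A sesquicategorical approach to the conservativity\\ of strict groupoid laws for identity types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In homotopy type theory, the groupoid laws for identity proofs and the functoriality of $\ap$ hold only propositionally. Bocquet asked whether they can be imposed as judgemental equalities. We show that they can. We start from the 2-categorical semantics of Garner and Spadetto, where identity types are arrow objects and transport is a cleavage that need not respect the algebra of 2-cells. Those models satisfy all the laws in question, but every type in them is a 1-type. We drop the interchange law and construct arrow objects of the resulting kind in simplicial presheaves, with no bound on the homotopy level.

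Our main result concerns Martin-L\"of type theory with univalent universes. Every model of it is connected by a span of trivial fibrations to a model in which composition of identity proofs is strictly associative and unital, inverses are strict, and $\ap$ is strictly functorial in both of its arguments. These equations are therefore conservative. Adding to them either the interchange law or the functoriality of transport yields a contradiction.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and motivation}

This paper uses categorical semantics to show that the elementary algebra of identity proofs can be made judgemental in univalent type theory without changing which types are inhabited.

\subsection{The problem of strict path algebra}

Identity proofs can be composed and inverted, and functions act on them. In intensional type theory, the laws relating these operations hold only up to further identity proofs, which obey laws of their own. Much of the labour of synthetic homotopy theory goes into keeping track of them, so one would like the laws to be judgemental.

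Under uniqueness of identity proofs and function extensionality this is harmless, by Hofmann's theorem \cite{Hof}. Without uniqueness there is a real danger, because a judgemental equality is coherent in all dimensions at once, and strict $\omega$-groupoids do not model all homotopy types. Bocquet asked whether identity types can satisfy the groupoid laws and the functoriality of $\ap$ judgementally \cite{BocTalk}. He lists strictly associative composition, optionally with strict inverses, among the extensions that should be equivalent to homotopy type theory \cite[\S1]{Boc23}.

All these laws do hold in the 2-categorical models of Garner \cite{Gar} and Spadetto \cite{Spa}. There an identity proof is a 2-cell of a strict $(2,1)$-category and an identity type is an \emph{arrow object}. The idea that we take from \cite{Spa} is that the algebra of 2-cells and the algebra of transport are independent. The first is strict, while the second is a mere cleavage. An eliminator with a computation \emph{axiom}, that is, a propositional computation rule, needs only an equivalence. The judgemental rule is a separate normality condition.

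In those models every type is a 1-type, so they cannot contain a hierarchy of univalent universes. We keep the strict groupoids of 2-cells, whiskering, and the bijection between 2-cells and maps into an arrow object. We give up the interchange law, and so pass from 2-categories to \emph{sesquicategories} \cite{Str}. This turns out to remove the bound on the homotopy level completely.

\subsection{Type theory with strict groupoid laws}\label{sub:theory}

We regard type theories as generalised algebraic theories. Models are categories with families, morphisms preserve all structure strictly, and the syntax is the initial model. Our base theory $\T$ has a sort of types for each level $i\in\nat$, and the following structure.
\begin{itemize}
\item[$\succ$] A unit type at each level, and $\Sigma$- and $\Pi$-types at the maximum of the levels of their arguments, all with $\beta$- and $\eta$-rules.
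\item[$\succ$] Identity types $x=y$, at the level of the type of $x$. For a family $C(y,q)$ of any level over $y$ and $q:x=y$, and for $d:C(x,\refl)$, there is a term $\Jj(C,d,q):C(y,q)$ with $\Jj(C,d,\refl)\equiv d$.
\item[$\succ$] Types $0$, $2$ and $\nat$ of level $0$, with eliminators into all levels and the usual computation rules.
\item[$\succ$] Universes $U_i$ of level $i+1$, whose terms are in natural bijection with the types of level $i$.
\item[$\succ$] Closed constants stating that a product of contractible types is contractible, and that $\Sigma_{B:U_i}(A\simeq B)$ is contractible for all $A:U_i$. These are function extensionality and univalence \cite{HoTT}.
\end{itemize}
For $p:w=x$, $q:x=y$ and a function $f$, define as usual
\[
p\cdot q:=\Jj(\lambda y\,\_.\,w=y,\ p,\ q),\qquad q^{-1}:=\Jj(\lambda y\,\_.\,y=x,\ \refl,\ q),
\]
\[
\ap_f(q):=\Jj(\lambda y\,\_.\,fx=fy,\ \refl,\ q).
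\]
The theory $\Tg$ is $\T$ together with the equations of Figure \ref{fig:laws}. It has no new symbols.

\begin{figure}[ht]
\centering
\fbox{$\begin{aligned}
\refl\cdot p&\equiv p\equiv p\cdot\refl &\qquad\qquad \ap_f(p\cdot q)&\equiv\ap_f(p)\cdot\ap_f(q)\\
(p\cdot q)\cdot r&\equiv p\cdot(q\cdot r) & \ap_{g\circ f}(p)&\equiv\ap_g(\ap_f(p))\\
p\cdot p^{-1}&\equiv\refl & \ap_{\lambda x.x}(p)&\equiv p\\
p^{-1}\cdot p&\equiv\refl & \ap_{\lambda x.b}(p)&\equiv\refl\quad(x\text{ not free in }b)
\end{aligned}$}
\caption{Strict groupoid laws}\label{fig:laws}
\end{figure}

The following consequences show how much bookkeeping these equations remove.
\begin{itemize}
\item[$\succ$] Loop spaces are strict groups. We also get $(p^{-1})^{-1}\equiv p$, $(p\cdot q)^{-1}\equiv q^{-1}\cdot p^{-1}$ and $\ap_f(p^{-1})\equiv\ap_f(p)^{-1}$.
\item[$\succ$] The laws apply to identity types themselves. So in every dimension the whiskerings $\ap_{-\cdot r}$ and $\ap_{r\cdot-}$ are strictly unital and associative, commute with each other, and distribute over composition.
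\item[$\succ$] For $P:A=B$ in a universe put $\coe(P)(a):=\Jj(\lambda B\,\_.\,B,a,P)$, and define transport in a family $C$ along $p$ as $\coe(\ap_C(p))$. Then transport in a constant family is judgementally the identity, and transport in $C\circ f$ along $p$ is judgementally transport in $C$ along $\ap_f(p)$.
\end{itemize}

\subsection{Related work}

The conservativity theorems of Hofmann \cite{Hof}, Kapulkin and Li \cite{KLi} and Spadetto \cite{SpaC} concern theories or judgements at the level of sets. Isaev \cite{Isa} introduced Morita equivalence of type theories. Bocquet \cite{Boc20,Boc23} reduces conservativity without uniqueness of identity proofs to acyclicity conditions, which those papers do not verify for the present laws.

Moore paths give models of identity types with strictly associative and unital composition, as shown by van den Berg and Garner \cite{BG} and by Orton and Pitts \cite{OP}. Inverses are not strict there, and univalent universes are not constructed. Finster, Reutter, Rice and Vicary \cite{FRRV,FRV} add strict units and associativity to a type theory for $\infty$-categories. Axiomatisations of strict equality in higher identity types are studied in \cite{DCSK}. We know of no earlier proof that the equations of Figure \ref{fig:laws} are even consistent with univalence.

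Our tools have well-known origins. Modelling path spaces by free groups and groupoids goes back to Milnor \cite{Mil}, Kan \cite{Kan}, and Dwyer and Kan \cite{DK}. The path groupoids of Joyal and Tierney \cite{JT} are the closest precedent for Section \ref{sec:simplicial}, where we need a fibrewise version. Lemma \ref{lem:moore} adapts Moore's proof that simplicial groups are Kan complexes. Section \ref{sec:cons} combines Shulman's universes \cite{Shu}, the presheaf semantics of two-level type theory \cite{ACKS}, nullification \cite{RSS}, and gluing \cite{KHS} with relations that behave like equivalences \cite{KL18,TTS}. Related completions of models appear in work of Bocquet \cite{BocRezk} and Cherradi \cite{Che}.

\subsection{Contributions}

We prove that simplicial presheaves on any small category form a model of $\Tg$ (Theorem \ref{thm:model}). In particular, simplicial sets do. We then prove that every small model of $\T$ is equivalent to a model of $\Tg$ (Theorem \ref{thm:strict}). It follows that $\Tg$ is conservative over $\T$, also in the presence of arbitrary further axioms (Corollary \ref{cor:cons}). Finally, the two natural next equations, interchange and functoriality of transport, are each inconsistent with $\Tg$ (Proposition \ref{prop:sharp}).

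Conservativity here means that no type of $\T$, in any context, becomes inhabited. We do not prove the stronger statement that the two theories are Morita equivalent.

\subsection{Outline}

Section \ref{sec:basics} collects facts on simplicial presheaves. Section \ref{sec:arrow} defines arrow structures and shows that they interpret $\Tg$. Section \ref{sec:simplicial} constructs an arrow structure. Section \ref{sec:cons} proves strictification and conservativity, and Section \ref{sec:concl} lists what remains open.

\section{Basics of simplicial presheaves}\label{sec:basics}

We work in ZFC with arbitrarily large inaccessible cardinals. Let $\Cc$ be a small category and $\Sp$ the category of simplicial presheaves on $\Cc$, with the injective model structure. Its cofibrations are the monomorphisms and its weak equivalences are objectwise. Its fibrations are in particular objectwise Kan fibrations. It is right proper, and fibrations are closed under dependent products along fibrations.

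A map is \emph{$\kappa$-small} if all fibres of its underlying maps of sets have cardinality less than $\kappa$. We use four facts. The first is due to Shulman \cite[\S\S5, 6, 8]{Shu}. The others are standard, and Appendix \ref{app} recalls their proofs.
\begin{itemize}
\item[(S1)] For every sufficiently large inaccessible $\kappa$ there is a univalent $\kappa$-small fibration $\tilde V\to V$, with $V$ fibrant, of which every $\kappa$-small fibration is a pullback.
\item[(S2)] There are a limit-preserving functor $T:\Sp\to\Sp$ and a natural weak equivalence $\nu:1\to T$ such that $T$ takes objectwise Kan fibrations to fibrations. It preserves $\kappa$-small maps for inaccessible $\kappa>|\Cc|$.
\item[(S3)] Every map between discrete presheaves is a fibration. The image of a fibration is a monic fibration.
\item[(S4)] Call a function \emph{$0$-surjective} if it is surjective, and \emph{$(n+1)$-surjective} if it is surjective and its actions on all identity types are $n$-surjective. A map between fibrations over a common base that is internally $n$-surjective for each $n$ is an equivalence.
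\end{itemize}

We turn $\Sp$ into a model by Voevodsky's method \cite{KL21}. Take a sequence of universes as in (S1), each small for the next. A type of level $i$ over $\Gamma$ is a map from $\Gamma$ to the base of the $i$-th universe. The premises of each rule are classified by an object, its \emph{generic context}. The rule is interpreted by making one choice over that object, so stability under substitution is automatic.

Given a stable choice of path objects, this interprets all of $\T$, with constant discrete presheaves for $0$, $2$ and $\nat$. Images interpret propositional truncation $\|-\|$. In the internal language, $\equiv$ is equality of maps, and a family of contractible types is the same as a trivial fibration.

We shall need to pass from computation axioms to computation rules. An \emph{algebra} is an object of $\Sp$ with a point $0$ and an endomap $s$. It is \emph{cofibrant} if every algebra map onto it that is a trivial fibration has an algebra section. Apply the small object argument to the free algebra maps on a generating set of monomorphisms. This shows that every algebra $X$ admits an algebra map $X'\to X$ which is a trivial fibration, with $X'$ cofibrant. For inaccessible $\kappa>|\Cc|$, the algebra $X'$ is $\kappa$-small if $X$ is.

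\begin{lemma}[From axioms to rules]\label{lem:rules}
Let $F\to E$ be a fibration with a section $\sigma$.
\begin{itemize}
\item[(i)] Let $o:\Xi\to E$ be monic, and let $t$ be a section of $F$ along $o$ with $t=\sigma o$. Then $F$ has a section $\sigma'$ with $\sigma'o\equiv t$.
\item[(ii)] Let $E$ be $\Xi\times X$, with $X$ a cofibrant algebra. Suppose that over $\Xi$ we have $c:F(0)$ and $d_x:F(x)\to F(sx)$, with $c=\sigma(0)$ and $d_x(\sigma x)=\sigma(sx)$. Then $F$ has a section that satisfies both equations judgementally.
\end{itemize}
\end{lemma}

\begin{proof}
The family $F'(e):=\Sigma_{z:F(e)}(z=\sigma e)$ is a trivial fibration over $E$.

In (i), the hypothesis gives a section of $F'$ along $o$. Extend it to $E$ and take the first component.

In (ii), the given paths lift $c$ and $d$ to $F'$. Explicitly, $d_x$ sends $(z,w)$ to $d_x(z)$ paired with the composite of $\ap_{d_x}(w)$ and the given path. So $x\mapsto\Pi_{\xi:\Xi}F'(\xi,x)$ is an algebra over $X$, and it is a trivial fibration. Take the first component of an algebra section.
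\end{proof}

\section{Categorical formulation of the strict groupoid laws}\label{sec:arrow}

\begin{definition}\label{def:arrow}
An \emph{arrow structure} on $\Sp$ assigns to every fibration $A\to\Gamma$ a groupoid $\Arr(A)\rightrightarrows A$ internal to $\Sp/\Gamma$, subject to the following conditions.
\begin{itemize}
\item[(A1)] Each commutative square between fibrations, with top map $f:A\to B$, extends to an internal functor $\Arr(f)$. This assignment preserves identities and composites.
\item[(A2)] Pullback squares are sent to pullback squares, and the identity of $\Gamma$ is sent to the trivial groupoid on $\Gamma$.
\item[(A3)] The map $\Arr(A)\to A\times_\Gamma A$ is a fibration, and the unit $A\to\Arr(A)$ is a weak equivalence. For inaccessible $\kappa>|\Cc|$, the former is $\kappa$-small if $A\to\Gamma$ is.
\item[(A4)] If $m:A_0\to A$ is a monic fibration over $\Gamma$, then $\Arr(m)$ is fully faithful.
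\end{itemize}
\end{definition}

\noindent\textbf{Notation and properties.} We write composition in $\Arr(A)$ in diagrammatic order. For maps $f,g:A\to B$ of fibrations over $\Gamma$, call a lift of $(f,g)$ to $\Arr(B)$ a \emph{2-cell} $f\Rightarrow g$. These form strict groupoids. They can be whiskered on one side by precomposition and on the other by (A1). So the fibrations over $\Gamma$ form a sesquicategory, in which $\Arr(B)$ represents the 2-cells into $B$. Nothing requires the two horizontal composites of a pair of 2-cells to agree.

A map $A\to B$ that factors through $\Gamma$ sends all arrows to identities, by (A1) and (A2). The source map $\Arr(A)\to A$ is a trivial fibration, by (A3).

\subsection{Identity types}

Fix an arrow structure. The operations in Figure \ref{fig:laws} are defined from $\Jj$, so we must choose $\Jj$ in such a way that they become the operations of $\Arr$. To this end we let the code of an identity type remember its arguments.

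Choose inaccessibles $\kappa_0<\kappa_1<\cdots$ and objects $\Uu_i$ recursively. Let $\tilde V_i\to V_i$ be given by (S1) for $\kappa_i$, and put $D_i:=\tilde V_i\times_{V_i}\tilde V_i$. Factor $D_i\to1$ as a monomorphism $\tau_i:D_i\to K_i$ followed by a trivial fibration. Put $\Uu_i:=V_i\times K_i$, and take $\kappa_{i+1}$ above the size of $\Uu_i$.

The projection $\Uu_i\to V_i$ is a trivial fibration, so the pullback of $\tilde V_i$ to $\Uu_i$ again satisfies (S1). We use the $\Uu_i$ as our universes. Every type former other than the identity type gets a fixed point of $K_i$ as the second component of its code.

\para{Form Rule for $=$-types.} By (A3) we can choose a classifying map $\iota_i:D_i\to V_i$ for $\Arr(\tilde V_i)\to D_i$. Terms $u,v$ of a type $Y$ of level $i$ determine a map into $D_i$. We define $u=v$ to be its composite with $(\iota_i,\tau_i)$. By (A2), the terms of $u=v$ are the arrows from $u$ to $v$ in $\Arr(Y)$.

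\para{Intro Rule for $=$-types.} We interpret $\refl$ as the identity arrow.

\para{Elim Rule and Comp Rule for $=$-types.} The generic context is
\[
\Xi:=\bigl(X:\Uu_i,\ x:X,\ C:\Pi_{y:X}((x=y)\to\Uu_k),\ d:C(x,\refl)\bigr).
\]
Let $E\to\Xi$ be its extension by $y:X$ and $q:x=y$. This is a trivial fibration, with section $o:=(x,\refl)$. We need a section of $C$ over $E$ that restricts to $d$ along $o$.

Consider also
\[
\Lambda:=\bigl(X:\Uu_i,\ x:X,\ Y:V_k,\ l,r:X\to Y,\ d:lx=rx\bigr).
\]
It maps to $\Xi$ by $C(y,q):=(ly=ry)$. Let $\Xi'\subseteq\Xi$ be the image. Over $\Lambda\times_\Xi E$ the family $C$ has the section
\begin{equation}\label{eq:presc}
(y,q)\longmapsto \Arr(l)(q)^{-1}\cdot d\cdot\Arr(r)(q),
\end{equation}
computed in $\Arr(Y)$.

We claim that this section descends to $E':=\Xi'\times_\Xi E$. Take two generalised elements of $\Lambda$ with the same image in $\Xi$. They have the same $X$, $x$ and $d$. Since $\tau_k$ is monic, evaluating $C$ at $(x,\refl)$ shows that they have the same $Y$. For the same reason their maps $l$ agree, and their maps $r$ agree, on the image $X_0\subseteq X$ of the fibration $\Sigma_{y}(x=y)\to X$. By (S3) and (A4), every $q:x=y$ comes from $\Arr(X_0)$. So by (A1) the two values of \eqref{eq:presc} agree, which proves the claim.

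At $q\equiv\refl$ the value of \eqref{eq:presc} is $d$. We therefore have a section of $C$ over $o(\Xi)\cup E'$. The inclusion $o(\Xi)\to o(\Xi)\cup E'$ is a pushout of the trivial cofibration $\Xi'\to E'$. By two-out-of-three, $o(\Xi)\cup E'\to E$ is a trivial cofibration. We define $\Jj$ as an extension of our section to $E$. The computation rule holds by construction.

\para{The strict groupoid laws.} The three definitions of Subsection \ref{sub:theory} are instances of \eqref{eq:presc}. The pair $(l,r)$ is (constant, identity) for $p\cdot q$, (identity, constant) for $q^{-1}$, and (constant, $f$) for $\ap_f(q)$. These terms are thus interpreted by composition, inversion and $\Arr(f)$. The left column of Figure \ref{fig:laws} holds because $\Arr(X)$ is a groupoid, and the right column holds by (A1) and (A2).

\medskip
By (A3) our identity types are path objects, so they give the usual notions of contractibility and equivalence. Hence function extensionality and univalence remain valid, and we obtain:

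\begin{theorem}\label{thm:arrow}
Every arrow structure makes $\Sp$ a model of $\Tg$.
\end{theorem}

\subsection{The role of interchange and of the cleavage}

Two equations are missing from Figure \ref{fig:laws}. One is the interchange law, which would make our sesquicategories into 2-categories. The other would make the cleavage given by transport split. Neither can be added.

\begin{proposition}\label{prop:sharp}
The type $0$ becomes inhabited if either of the following equations is added to $\Tg$:
\begin{itemize}
\item[(i)] $H(x)\cdot\ap_g(p)\equiv\ap_f(p)\cdot H(y)$, for all $H:\Pi_x(fx=gx)$ and $p:x=y$;
\item[(ii)] $\coe(P\cdot Q)(a)\equiv\coe(Q)(\coe(P)(a))$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $q,q':a=b$ and $\alpha:q=q'$. On the type $a=b$, let $f$ and $g$ be constant at $a$ and $b$, and let $H$ be the identity function. The equation for $\alpha$ reads $q\equiv q'$. This is the discreteness rule of \cite{Gar,Spa}. It makes the type $\alpha=\refl$ well formed, and path induction inhabits that type. So every type is a 1-type. But univalence implies that $U_1$ is not a 1-type \cite{KS}.

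(ii) The type $S:=\Sigma_{B:U_0}(2=B)$ is contractible, so univalence gives $P:S=1$. For $z:S$, the new equation and the $\eta$-rule for $1$ give
\[
z\equiv\coe(P\cdot P^{-1})(z)\equiv\coe(P^{-1})(\star).
\]
So all terms of $S$ are judgementally equal, and every $p:2=2$ is $\refl$. Applied to the path that swaps the two booleans, this identifies them.
\end{proof}

\section{Revisiting the simplicial model}\label{sec:simplicial}

We now construct an arrow structure, beginning with simplicial sets. Let $A\to\Gamma$ be a Kan fibration, and let
\[
P:=A^{\Delta^1}\times_{\Gamma^{\Delta^1}}\Gamma
\]
be its usual path object. With the constant paths, $P\rightrightarrows A$ is a reflexive graph. Both endpoint maps are trivial fibrations.

Let $G(A)\rightrightarrows A$ be the free groupoid on this reflexive graph, formed in each simplicial degree. Each of its arrows is represented by a unique \emph{reduced} composable word $e_1^{\varepsilon_1}\cdots e_m^{\varepsilon_m}$, with $e_j\in P$ and $\varepsilon_j=\pm1$. Reduced means that no $e_j$ is constant, and that $e_j\neq e_{j+1}$ whenever $\varepsilon_j\neq\varepsilon_{j+1}$.

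The construction is functorial in commutative squares. It is computed separately over each simplex of $\Gamma$, so it commutes with pullback, and $G(\Gamma)=\Gamma$. A monic Kan fibration $A_0\to A$ is the inclusion of a union of components, so a word that starts in $A_0$ stays in $A_0$. Thus $G$ satisfies (A1), (A2) and (A4).

\begin{lemma}\label{lem:words}
The unit $A\to G(A)$ is a weak equivalence.
\end{lemma}

\begin{proof}
Simplicial operators do not increase the reduced length of a word. So the arrows of length at most $m$ form a simplicial subset $G_m$, and $G_0=A$. It suffices to show that each $G_{m-1}\to G_m$ is a trivial cofibration.

For $\varepsilon\in\{\pm1\}^m$, let $W_\varepsilon$ be the simplicial set of all composable words with signs $\varepsilon$. The words that are not reduced form a simplicial subset $D_\varepsilon$. It is the union of the simplicial subsets
\[
I_j:=\{e_j\text{ is constant}\}\quad(1\le j\le m),\qquad C_j:=\{e_j=e_{j+1}\}\quad(\varepsilon_j\neq\varepsilon_{j+1}).
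\]
By uniqueness of reduced words, $G_{m-1}\to G_m$ is a pushout of the coproduct of the inclusions $D_\varepsilon\to W_\varepsilon$. We show that these are weak equivalences.

Let $Y$ be the intersection of some of the $I_j$ and $C_j$, where the empty intersection is $W_\varepsilon$. Cut $\{1,\dots,m\}$ into the maximal intervals linked by the chosen $C_j$. Within an interval all letters coincide and the signs alternate, so composability inside it is automatic.

Build a word of $Y$ from left to right, starting from its source. On an interval that contains the index of a chosen $I_j$ there is nothing to choose. On any other interval we choose one path with one prescribed endpoint. So the source map $Y\to A$ is a composite of pullbacks of the endpoint maps $P\to A$, and is a trivial fibration. Hence the inclusion $A\to Y$ of the constant words is a weak equivalence.

The inclusion of $A$ into a union $Y_1\cup\dots\cup Y_k$ of such intersections is then also a weak equivalence. This follows from the gluing lemma by induction on $k\geq1$, because $(Y_1\cup\dots\cup Y_{k-1})\cap Y_k$ is a union of $k-1$ such intersections. In particular $A\to D_\varepsilon$ and $A\to W_\varepsilon$ are weak equivalences, and so is $D_\varepsilon\to W_\varepsilon$.
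\end{proof}

\begin{lemma}\label{lem:moore}
The map $G(A)\to A\times_\Gamma A$ is a Kan fibration.
\end{lemma}

\begin{proof}
Since $G$ commutes with pullback, we may assume that $\Gamma=\Delta^n$. We are given sections $a,a'$ of $A$, and a section $u$ of $G(A)$ over a horn $\Lambda^n_k$ that goes from $a$ to $a'$. We first extend $u$ with the correct source, and then correct the target.

Treat the faces $\partial_r$ of the horn in the order $r=0,\dots,k-1,n,n-1,\dots,k+1$. Let $S$ be the union of the faces already treated. Suppose that $g$ is a section of $G(A)$ over $\Delta^n$, with source $a$, that agrees with $u$ on $S$. At the start $S$ is empty and $g$ is the identity of $a$.

Let $b$ be the target of $g$, and let $F=\partial_r$ be the next face. The arrow $x:=(g|_F)^{-1}\cdot u|_F$ has source $b|_F$ and is an identity over $S\cap F$. Let $\rho:\Delta^n\to F$ be the retraction that sends the vertex $r$ to $r+1$ if $r<k$, and to $r-1$ if $r>k$. The vertex $\rho(r)$ is not the index of a face already treated. Therefore $\rho(S)\subseteq S\cap F$.

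Consider the Kan fibration $B:=\rho^*(A|_F)$ over $\Delta^n$, with its section $\bar b:=\rho^*(b|_F)$. We have $B|_F=A|_F$. The inclusion $B|_F\to B$ is a weak equivalence by right properness, and $B|_F\to B|_F\cup\bar b(\Delta^n)$ is a pushout of $F\to\Delta^n$. So $B|_F\cup\bar b(\Delta^n)\to B$ is a trivial cofibration. Lifting it against $A\to\Delta^n$ gives a map $\varphi:B\to A$ over $\Delta^n$ that is the identity over $F$ and sends $\bar b$ to $b$.

The arrow $\tilde x:=G(\varphi)(\rho^*x)$ has source $b$, restricts to $x$ over $F$, and is an identity over $S$. So $g\cdot\tilde x$ agrees with $u$ on $S\cup F$. This completes the inductive step.

We end with an extension $g$ of $u$ that has source $a$. Its target $b$ agrees with $a'$ on the horn. The inclusion
\[
\Lambda^n_k\times\Delta^1\ \cup\ \Delta^n\times\partial\Delta^1\ \longrightarrow\ \Delta^n\times\Delta^1
\]
is a trivial cofibration. So there is a section $e$ of $P$ from $b$ to $a'$ that is constant over the horn. Then $g\cdot e$ is the required filler.
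\end{proof}

Now let $A\to\Gamma$ be a fibration in $\Sp$, and form $G(A)$ objectwise. The map $G(A)\to A\times_\Gamma A$ is only an objectwise Kan fibration. We repair this with (S2), and define
\[
\Arr(A):=(A\times_\Gamma A)\times_{T(A\times_\Gamma A)}TG(A).
\]
Since $T$ preserves limits, $TG(A)\rightrightarrows TA$ is a groupoid. An arrow from $a$ to $a'$ in $\Arr(A)$ is an arrow from $\nu a$ to $\nu a'$ in $TG(A)$. So $\Arr(A)$ is a groupoid over $\Gamma$.

Condition (A1) follows from the naturality of $\nu$. Conditions (A2) and (A4) say that certain squares are pullbacks and that a certain map is invertible. They pass from $G$ to $TG$ and then to $\Arr$.

For (A3), the map $TG(A)\to T(A\times_\Gamma A)$ is a fibration of the required size, by Lemma \ref{lem:moore} and (S2). Hence so is its pullback $\Arr(A)\to A\times_\Gamma A$. By right properness, $\Arr(A)\to TG(A)$ is a weak equivalence. Its composite with the unit is $A\to G(A)\to TG(A)$, which is a weak equivalence by Lemma \ref{lem:words}. So the unit is a weak equivalence. With Theorem \ref{thm:arrow} we conclude:

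\begin{theorem}\label{thm:model}
For every small category $\Cc$, the category $\Sp$ of simplicial presheaves on $\Cc$ has an arrow structure, and hence is a model of $\Tg$. In particular, $\Tg$ is consistent.
\end{theorem}

\section{Strictification and conservativity}\label{sec:cons}

Let $\bM$ be a small model of $\T$, and let $\Cc$ be its category of contexts. We reason in the internal language of the model $\Sp$ of Theorem \ref{thm:model}, whose types we call \emph{outer}. We take $\kappa_0$ above the size of $\bM$ and of the fibrations $L$ introduced below.

By (S3), the presheaves of types and terms of $\bM$ give outer types $\Ty_i$ and $\tm{A}$, for $A:\Ty_i$. As in \cite{ACKS}, the operations of $\bM$ become operations on these types, which we call \emph{inner}. They satisfy the equations of $\T$ judgementally, and every theorem of $\T$ applies to them. An inner family over $A$ is a function $B:\tm{A}\to\Ty_j$. We suppress the isomorphisms
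\[
\tm{\Sigma_AB}\cong\Sigma_{a:\tm A}\tm{Ba},\qquad\tm{\Pi_AB}\cong\Pi_{a:\tm A}\tm{Ba},\qquad\tm{U_i}\cong\Ty_i.
\]
We write $\Id(a,a')$ for the inner identity type. The outer type $a=a'$ expresses only judgemental equality in $\bM$.

\begin{lemma}\label{lem:choice}
For every outer family $Y$ over $\tm A$, the type $\Pi_a\|Ya\|$ implies $\|\Pi_aYa\|$.
\end{lemma}

\begin{proof}
Regard $\Sp$ as presheaves on $\Cc\times\Delta$. An element of $\Pi_aYa$ at stage $(\Gamma,n)$ is an element of $Y$ over the generic term, at stage $(\Gamma.A,n)$. The same holds for $\Pi_a\|Ya\|$. The claim follows because images are computed stagewise.
\end{proof}

\subsection{Nullifying the contractible types}

An outer type $Z$ is \emph{null} if the map $Z\to(\tm C\to Z)$ is an equivalence whenever $C$ is an inner type, of any level, with a term of the inner type $\isContr(C)$.

Nullification at a small family of types is a modality, and it exists in $\Sp$ \cite[\S2 and Appendix A]{RSS}. We use this in the following form. Null types are closed under equivalences, $\Sigma$-types, identity types, and products over arbitrary types. For every inner type $A$ there are a null type $LA$ and a map $\eta:\tm A\to LA$. For every family of null types over $LA$, restriction of sections along $\eta$ is an equivalence.

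Call $e:\tm A\to X$ a \emph{reflection} if it extends along $\eta$ to an equivalence $LA\simeq X$. This is a proposition. It holds if and only if $X$ is null and $(X\to Z)\to(\tm A\to Z)$ is an equivalence for all null $Z$. In particular, $LC$ is contractible if $C$ is inner contractible.

Each such $\tm C$ has a point, so every proposition is null. Applying this to the truncated fibres of a reflection shows that reflections are surjective.

\begin{lemma}\label{lem:invert}
An inner equivalence $f$ from $A$ to $B$ induces an equivalence $LA\simeq LB$.
\end{lemma}

\begin{proof}
If $C$ is a family of inner contractible types over $B$, then $L$ inverts the projection $\tm{\Sigma_BC}\to\tm B$. Indeed, $\Pi_b(\tm{Cb}\to Z)\simeq\Pi_bZ$ for null $Z$.

Consider the inner type of triples $(a,b,p)$ with $p:\Id(fa,b)$. Its projections to $A$ and to $B$ both have inner contractible fibres, so $L$ inverts them. The map $f$ is a section of the first projection followed by the second.
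\end{proof}

Define the subobject
\[
\Nn_i:=\bigl\{X:\Uu_i\ \big|\ \|\Sigma_{A:\Ty_i}(LA\simeq X)\|\bigr\}\subseteq\Uu_i.
\]
Its inclusion is a fibration by (S3). So $\Nn_i$ is a univalent universe, and its members are null.

\begin{lemma}\label{lem:null}
The type $\Nn_i$ is null. Moreover, if $C$ is inner contractible and $F:\tm C\to\Nn_i$, then evaluation $\Pi_cFc\to Fc_0$ is an equivalence for every $c_0:\tm C$.
\end{lemma}

\begin{proof}
By univalence, the identity types of $\Nn_i$ are types of equivalences between null types, so they are null. Hence $\Nn_i\to(\tm C\to\Nn_i)$ is an embedding.

To see that it is surjective, let $F:\tm C\to\Nn_i$. By Lemma \ref{lem:choice} we may assume given an inner family $B$ with equivalences $L(Bc)\simeq Fc$. Since $C$ is contractible, each inclusion $Bc\to\Sigma_CB$ is an inner equivalence. Lemma \ref{lem:invert} then gives equivalences $Fc\simeq L(\Sigma_CB)\simeq Fc_0$ for all $c$, where $c_0$ is the centre of $C$. By univalence, $F$ is equal to a constant family. This proves the first claim.

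For the second claim we may therefore assume that $F$ is constant at a null type $Z$. Evaluation is then a retraction of the equivalence $Z\to(\tm C\to Z)$.
\end{proof}

\begin{lemma}\label{lem:pres}
Let $e:\tm A\to X$ be a reflection. In (i) and (iii), let also $B$ be an inner family over $A$, let $Y$ be a family of null types over $X$, and let $e_a:\tm{Ba}\to Y(ea)$ be reflections.
\begin{itemize}
\item[(i)] The map $\tm{\Sigma_AB}\to\Sigma_XY$ given by $(a,b)\mapsto(ea,e_ab)$ is a reflection.
\item[(ii)] There are reflections $\hat e:\tm{\Id(a,a')}\to(ea=ea')$ with $\hat e(\refl)=\refl$.
\item[(iii)] The map $\tm{\Pi_AB}\to\Pi_XY$ that sends $f$ to the unique extension of $\lambda a.\,e_a(fa)$ along $e$ is a reflection.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The type $\Sigma_XY$ is null. For null $Z$, restriction gives equivalences
\[
\Pi_x(Yx\to Z)\simeq\Pi_a(Y(ea)\to Z)\simeq\Pi_a(\tm{Ba}\to Z).
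\]

(ii) Fix $a$, and let $i$ be the level of $A$. Since $\Nn_i$ is null, the family $a'\mapsto L\,\Id(a,a')$ extends along $e$ to some $Y':X\to\Nn_i$. This gives reflections $\epsilon_{a'}:\tm{\Id(a,a')}\to Y'(ea')$.

By (i), $\Sigma_XY'$ is a reflection of the inner contractible type $\Sigma_{a'}\Id(a,a')$, so it is contractible. Hence transport of $\epsilon_a(\refl)$ defines equivalences $(ea=x)\simeq Y'x$. Let $\hat e$ be $\epsilon_{a'}$ followed by the inverse of this equivalence.

(iii) We have $\Pi_XY\simeq\Pi_aY(ea)\simeq\Pi_aL(Ba)$. So it suffices to show that the map
\[
\theta_B:L(\Pi_AB)\to\Pi_{a:\tm A}L(Ba),\qquad\theta_B(\eta f)=\lambda a.\,\eta(fa),
\]
is an equivalence. Fix the levels $i$ of $A$ and $j$ of $B$. By (S4), it suffices to prove for each external $n$ that all the maps $\theta_B$ are $n$-surjective. They are surjective by Lemma \ref{lem:choice}, since $\eta$ is surjective.

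Suppose that they are all $n$-surjective. We must show the same for their actions on identity types. This is a proposition, so we may assume that the endpoints are $\eta f$ and $\eta g$. By function extensionality, the action of $\theta_B$ is then equivalent to a map
\[
\phi:(\eta f=\eta g)\to\Pi_a\bigl(\eta(fa)=\eta(ga)\bigr)
\]
with $\phi(\refl)=\lambda a.\,\refl$. We claim that, for all $p:\tm{\Id(f,g)}$ and all $a$,
\[
\phi(\hat\eta\,p)(a)=\hat\eta\bigl(\happly(p)(a)\bigr),
\]
where $\happly$ is the inner operation.

Fix $f$ and $a$. As functions of $(g,p)$, both sides are sections of a family over an inner contractible type. This family takes values in $\Nn_j$ by (ii). The two sections agree at $(f,\refl)$, so they are equal by Lemma \ref{lem:null}. This proves the claim.

Put $B'a:=\Id(fa,ga)$. By the claim, the equivalences from (ii) identify $\phi$ with the composite
\[
L\,\Id(f,g)\xrightarrow{\ L\,\happly\ }L(\Pi_AB')\xrightarrow{\ \theta_{B'}\ }\Pi_aL(B'a).
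\]
The first map is an equivalence, by inner function extensionality and Lemma \ref{lem:invert}. The second is $n$-surjective by the inductive hypothesis. So $\phi$ is $n$-surjective.
\end{proof}

\begin{cor}\label{cor:closed}
The universes $\Nn_i$ are closed under the outer $1$-, $\Sigma$-, $\Pi$- and identity types.
\end{cor}

\begin{proof}
The case of $1$ is clear. Let $X:\Nn_i$ and $Y:X\to\Nn_j$. Membership is a proposition, so we may choose a reflection $e:\tm A\to X$. By Lemma \ref{lem:choice} we may also choose $B$ and reflections $e_a:\tm{Ba}\to Y(ea)$. For identity types we may assume that the endpoints are values of $e$. Now apply Lemma \ref{lem:pres}.
\end{proof}

Let $\bN$ be the category with families whose contexts are the objects of $\Sp$ and whose types of level $i$ are the maps into $\Nn_i$. By the corollary it inherits $1$-, $\Sigma$-, $\Pi$- and identity types from $\Sp$, together with all the equations of Figure \ref{fig:laws}. We supply its remaining structure while comparing it with $\bM$.

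\subsection{The glued model}

Let $A:\Ty_i$ and $X:\Nn_i$. A relation $R:\tm A\to X\to\Uu_i$ is \emph{good} if $\Sigma_xR(a,x)$ is contractible for every $a$, and the resulting map $e_R:\tm A\to X$ is a reflection. There are then equivalences $R(a,x)\simeq(e_Ra=x)$, which we write $r\mapsto\bar r$.

Let $\Rr_i(A,X)$ be the type of good relations. By univalence it is equivalent to the type of reflections $\tm A\to X$, so
\begin{equation}\label{eq:good}
\Rr_i(A,X)\simeq(LA\simeq X).
\end{equation}

We define a category with families $\bZ$ by gluing. Write $\mathsf y$ for the Yoneda embedding.
\begin{itemize}
\item[$\succ$] A context consists of $\Gamma\in\Cc$, $\Delta\in\Sp$ and a map $\Theta\to\mathsf y\Gamma\times\Delta$ in $\Sp$. A substitution is a commuting triple of maps.
\item[$\succ$] A type of level $i$ consists of a type $A$ of $\bM$ over $\Gamma$, a type $X$ of $\bN$ over $\Delta$, and a section $R$ of $\Rr_i(A,X)$ over $\Theta$.
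\item[$\succ$] A term consists of terms $a$ of $A$ and $x$ of $X$, and a section of $R(a,x)$ over $\Theta$.
\item[$\succ$] The extended context consists of $\Gamma.A$, $\Delta.X$, and the extension of $\Theta$ by $a:\tm A$, $x:X$ and $r:R(a,x)$.
\end{itemize}
There are evident projections $\bM\leftarrow\bZ\to\bN$. For each operation of $\T$, the first two components are taken from $\bM$ and $\bN$. We define the third once, in the generic context. The operation is then stable, and both projections preserve it strictly.

\para{$1$-, $\Sigma$- and $\Pi$-types.} For $1$ we take the constantly true relation. Suppose that $R:\Rr_i(A,X)$, and that $S_r:\Rr_j(Ba,Yx)$ for all $r:R(a,x)$. We use the standard logical relations
\[
\bigl((a,b),(x,y)\bigr)\mapsto\Sigma_{r:R(a,x)}S_r(b,y),\qquad
(f,g)\mapsto\Pi_a\Pi_x\Pi_{r:R(a,x)}S_r(fa,gx).
\]
The third components of pairing, projections, abstraction and application are the outer ones, so the $\beta$- and $\eta$-rules hold.

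Contracting $\Sigma_xR(a,x)$ turns $S$ into a family of reflections $e_a:\tm{Ba}\to Y(e_Ra)$. It identifies the two relations with the graphs of the maps in Lemma \ref{lem:pres}(i) and (iii). So both are good.

\para{Form Rule and Intro Rule for $=$-types.} For $r:R(a,x)$ and $r':R(a',x')$, relate $p:\tm{\Id(a,a')}$ and $q:x=x'$ by
\[
I_{r,r'}(p,q):=\bigl(\bar r^{\,-1}\cdot\hat e_R(p)\cdot\bar r'=q\bigr).
\]
This relation is good by Lemma \ref{lem:pres}(ii). Since $\hat e_R(\refl)=\refl$, for $r,r':R(a,x)$ we have
\begin{equation}\label{eq:reflrel}
I_{r,r'}(\refl,\refl)\simeq(r=r').
\end{equation}
The third component $w_0$ of $\refl$ is the element that corresponds to $\refl:r=r$.

\para{Elim Rule and Comp Rule for $=$-types.} The generic context $\Xi$ contains the following data:
\begin{itemize}
\item[$\succ$] $(A,X,R)$ and $(a,x,r)$;
\item[$\succ$] an inner motive $C$, and an outer motive $C'$ with values in $\Nn_k$;
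\item[$\succ$] good relations $Q_\epsilon$ between $C(a',p)$ and $C'(x',q)$, for all $\epsilon=(a',x',r',p,q,w)$ with $w:I_{r,r'}(p,q)$;
\item[$\succ$] terms $d$ and $d'$ with $t:Q_o(d,d')$, where $o:=(a,x,r,\refl,\refl,w_0)$.
\end{itemize}
Let $E\to\Xi$ be the type of the tuples $\epsilon$, and put
\[
F(\epsilon):=Q_\epsilon\bigl(\Jj(C,d,p),\ \Jj(C',d',q)\bigr).
\]
Both eliminators compute judgementally, so $t:F(o)$. We need a section of $F$ whose value at $o$ is judgementally $t$.

The pairs $(x',r')$ and $(q,w)$ range over contractible types. So $E$ is equivalent over $\Xi$ to $\tm{\Sigma_{a'}\Id(a,a')}$. Each $F(\epsilon)$ is equivalent to an identity type of a member of $\Nn_k$, and so lies in $\Nn_k$. By Lemma \ref{lem:null}, there is a section $\sigma$ of $F$ with $\sigma(o)=t$.

This is an eliminator with a computation axiom. The map $o:\Xi\to E$ is a section, hence monic, so Lemma \ref{lem:rules}(i) turns it into an eliminator with a computation rule.

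\para{Universes.} We claim that the map $u:\Ty_i\to\Nn_i$ given by $A\mapsto LA$ is a reflection. By Lemma \ref{lem:null} it extends to $\bar u:LU_i\to\Nn_i$, which is surjective by the definition of $\Nn_i$. Since $\eta$ is surjective, $\bar u$ is an embedding provided that the type
\[
\Sigma_{z:LU_i}(LA\simeq\bar uz)
\]
is contractible for every $A$.

The type of equivalences is built from $\Sigma$-, $\Pi$- and identity types. Apply the preceding paragraphs to the graphs of $\eta:\tm A\to LA$ and $\eta:\tm B\to LB$. They give a good relation, and hence a reflection $\tm{A\simeq B}\to(LA\simeq LB)$, for each $B:\Ty_i$. By Lemma \ref{lem:pres}(i), the displayed type is then a reflection of $\tm{\Sigma_{B:U_i}(A\simeq B)}$. It is contractible by inner univalence. This proves the claim.

It follows that $\Nn_i$ belongs to $\Nn_{i+1}$, and we take it as the universe $U_i$ of $\bN$. By \eqref{eq:good} and univalence, the relation $\Rr_i$ between $\Ty_i$ and $\Nn_i$ is equivalent to the graph of $u$, so it is good. We take $(U_i,\Nn_i,\Rr_i)$ as the universe of $\bZ$. Its terms are exactly the types of level $i$ of $\bZ$.

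\para{Function extensionality and univalence.} Both hold in $\bN$, because $\Nn_i$ is a subtype of $\Uu_i$. The types of the two constants are propositions in $\bN$. A good relation into a proposition relates any two elements, which provides the third components.

\medskip
Let $\T_0$ be $\T$ without $0$, $2$ and $\nat$. So far we have a span of models of $\T_0$. Following \cite{KL18}, call a morphism of models a \emph{trivial fibration} if it is surjective on types, and on the terms of each type, over every context built from the empty one by extensions.

\begin{proposition}\label{prop:triv}
Both projections $\bM\leftarrow\bZ\to\bN$ are trivial fibrations.
\end{proposition}

\begin{proof}
Types correspond to terms of universes. Terms in such a context correspond to closed terms of an iterated $\Pi$-type. The projections preserve both correspondences, so it suffices to lift closed terms of a closed type $(A,X,R)$.

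A closed term $a$ of $A$ lifts because $\Sigma_xR(a,x)$ is contractible. For a closed term $x$ of $X$, the fibration $\Sigma_aR(a,x)\to1$ is an epimorphism, because reflections are surjective. The terminal object of $\Sp$ is represented by the empty context in simplicial degree $0$. So this epimorphism has a section, which is a lift of $x$.
\end{proof}

\subsection{$0$-, $2$- and $\nat$-types}

We treat $\nat$. The same argument applies to $2$ with bipointed objects in place of algebras, and to $0$ with plain objects.

\para{Form Rule and Intro Rule.} Lift $\nat$, $0$ and $s$ along the trivial fibration $\bZ\to\bM$. We obtain $X:\Nn_0$ and a good relation $R$. Both $X$ and $E:=\Sigma_{n,x}R(n,x)$ are algebras, and the fibration $E\to\tm\nat\times X$ is an algebra map.

Replace $X$ by a cofibrant algebra $X'\to X$ as in Section \ref{sec:basics}. Then replace $E$ by a cofibrant algebra over $E\times_XX'$. The replacement maps are trivial fibrations, so membership in $\Nn_0$ and goodness are preserved. We may therefore assume that $X$ and $E$ are cofibrant. These data interpret $\nat$, $0$ and $s$ in $\bN$ and in $\bZ$.

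\para{Elim Rule and Comp Rule.} For a motive $C$ of level $k$ and premises $c,d$, put
\[
\Ind(C,c,d):=\Sigma_{f:\Pi_nCn}\ (f0=c)\times\Pi_n\bigl(f(sn)=d(n,fn)\bigr).
\]
By induction and function extensionality, $\T$ proves that this type is contractible for all $C,c,d$ (compare \cite{AGS}). For each $k$, this statement is a closed type formed from $\nat$, $0$ and $s$ by the operations of $\T_0$. By Proposition \ref{prop:triv} it is inhabited in $\bZ$, and hence in $\bN$.

In the generic context of the eliminator of $\bN$, apply Lemma \ref{lem:rules}(ii) to the centre of $\Ind$. This gives an eliminator $\rec'$ with judgemental computation rules.

In the generic context of the eliminator of $\bZ$, let $Q$, $\tilde c$ and $\tilde d$ be the third components of the premises, and let $\rec$ be the inner eliminator. Consider the family
\[
F(n,x,r):=Q_{n,x,r}(\rec\,n,\ \rec'x)
\]
over $E$. Since $\rec$ and $\rec'$ compute judgementally, $\tilde c$ and $\tilde d$ are operations on $F$ as in Lemma \ref{lem:rules}(ii).

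The relation attached to $\Ind$ is good and its outer type is contractible. So it relates $(\rec,\refl,\lambda n.\refl)$ to $(\rec',\refl,\lambda x.\refl)$. By \eqref{eq:reflrel}, a witness gives a section of $F$ that commutes with $\tilde c$ and $\tilde d$ propositionally. Lemma \ref{lem:rules}(ii) replaces it by one that does so judgementally. This is the third component of the eliminator.

\medskip
All of $\T$ is now interpreted in $\bZ$ and in $\bN$, and we have proved:

\begin{theorem}[Strictification]\label{thm:strict}
For every small model $\bM$ of $\T$ there are a model $\bN$ of $\Tg$ and a span $\bM\leftarrow\bZ\to\bN$ of trivial fibrations between models of $\T$.
\end{theorem}

\begin{cor}[Conservativity]\label{cor:cons}
Let $A$ be a type of $\T$ in a context $\Gamma$. If $A$ has a term in $\Tg$, then it has a term in $\T$. The same holds if both theories are extended by any well-founded family of constants whose types are formed in $\T$ from earlier constants.
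\end{cor}

\begin{proof}
Take $\bM$ to be the initial model of $\T$. By initiality there is a morphism $j:\bM\to\bZ$, and it is a section of $\bZ\to\bM$. Again by initiality, its composite with $\bZ\to\bN$ agrees with the interpretation of $\T$ in $\bN$ through $\Tg$.

So a term of $A$ in $\Tg$ gives a term of the image of $jA$ in $\bN$. Lift it along $\bZ\to\bN$ to a term of $jA$, and project to $\bM$.

For the last claim, a derivation involves only finitely many constants, and these can be moved into the context.
\end{proof}

The last claim covers excluded middle, choice and resizing axioms. It also covers $W$-types and higher inductive types presented by constants with computation axioms. Taking $A$ to be an identity type shows that the strict laws prove no new identifications between old terms.

\section{Conclusion and future work}\label{sec:concl}

Identity types can be arrow objects for strict groupoids of 2-cells, with strict whiskering, at every homotopy level. The corresponding equations add no theorems to univalent type theory. Interchange and functoriality of transport must remain propositional.

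Three questions are left open. The first is whether every term of $\Tg$ with a type from $\T$ is propositionally equal, within $\Tg$, to a term of $\T$. This is what Morita equivalence would add to our result. The second is whether Theorem \ref{thm:strict} extends to $W$-types and higher inductive types with judgemental computation rules. Lemma \ref{lem:rules}(ii) suggests how to proceed, but we have not treated parameters or infinite arities. The third is whether judgemental equality in $\Tg$ is decidable, which is what an implementation would need.

\appendix

\section{Details on the facts of Section \ref{sec:basics}}\label{app}

\noindent\textbf{Proof of (S2).} The functor $T$ is the cobar construction of \cite[\S8]{Shu}. For $c,d\in\Cc$, let $W_c(d)$ be the nerve of the category of factorisations $d\to e\to c$. Let $TX(c)$ be the simplicial set of maps $W_c\to X$. Then $T$ preserves limits, and the bound on fibres follows from the size of $W_c$.

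The left adjoint of $T$ sends $X$ to the realisation of
\[
[n]\longmapsto\coprod_{e_0\to\dots\to e_n}\mathsf ye_0\times X(e_n).
\]
For a map $X\to X'$, the relative latching maps are coproducts of identities and of maps $\mathsf ye_0\times X(e_n)\to\mathsf ye_0\times X'(e_n)$. So this left adjoint takes injective trivial cofibrations to projective ones. Hence $T$ takes objectwise Kan fibrations to fibrations.

Composition gives a map $W_c\to\mathsf yc$, which induces $\nu$. Each component of the category of factorisations has the terminal object $d\to c=c$, naturally in $d$. So $W_c\to\mathsf yc$ is a simplicial homotopy equivalence, and so is $X(c)\to TX(c)$.

\para{Proof of (S3).} Maps into a discrete presheaf factor through $\pi_0$, and weak equivalences induce isomorphisms on $\pi_0$. This gives the first claim. The image of a Kan fibration is a union of components. An inclusion that is objectwise a union of components lifts against every weak equivalence, which gives the second claim.

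\para{Proof of (S4).} Images are computed objectwise, and identity types are objectwise path objects. Fix $c\in\Cc$ and a vertex of the base at $c$, and consider the induced map between the fibres over it. The hypothesis says that this map of Kan complexes, and its actions on all iterated path spaces, are surjective on $\pi_0$. So it is a weak equivalence. A fibrewise weak equivalence between fibrations is a weak equivalence, and it is an internal equivalence because all objects are cofibrant.

\end{document}
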